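\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{qone}{Question 1}
\newtheorem*{qtwo}{Question 2}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Monomial groups of odd order $p^aq^b$]{Linear characters of Sylow subgroups and monomial groups of odd order $p^aq^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $q$ be odd primes. We give a short proof of Loukaki's theorem that the normal subgroups of a monomial group of order $p^aq^b$ are monomial, in its strong form concerning nilpotent linear limits. The nilpotent length of the normal subgroup is arbitrary, and only textbook results are quoted. The main tool is a linear character of a Sylow subgroup that extends to as few overgroups as possible.
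\end{abstract}

\maketitle

\section{Introduction}

An irreducible character is \emph{monomial} if it is induced from a linear character of a subgroup, and a finite group is an \emph{$M$-group} if it has only monomial irreducible characters. The following question goes back to Dornhoff \cite{do}.

\begin{qone}
Do normal subgroups inherit the property of being an $M$-group?
\end{qone}

Normal Hall subgroups do \cite{do, se}, but Dade \cite{da1} and van der Waall \cite{wa} found a counterexample of even order. For groups of odd order $p^aq^b$, Loukaki obtained a positive answer by studying a sharper question, which we now describe.

Consider a triple $T=(G,N,\psi)$ with $N\unlhd G$ and $\psi\in\Irr(N)$. Suppose that $L\le N$ is normal in $G$ and that $\lambda$ is a linear character of $L$ under $\psi$. The stabilizers of $\lambda$ in $G$ and $N$, together with the $\lambda$-Clifford correspondent of $\psi$, form a new triple, a \emph{direct linear reduction} of $T$. A triple $T'=(G',N',\psi')$ that is reached by a sequence of such reductions, and is changed by no further one, is a \emph{linear limit} of $T$. Its \emph{kernel} $\Ker(T')$ is the kernel of $(\psi')^{G'}$.

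\begin{qtwo}
If $G$ is an $M$-group, must $T$ have a linear limit $T'$ for which $N'/\Ker(T')$ is nilpotent?
\end{qtwo}

For such a limit $\psi'$ is monomial, and so is $\psi=(\psi')^N$. Theorem E of \cite{lo2} answers both questions positively when $G$ has odd order $p^aq^b$ and $N$ has nilpotent length $3$. Section 6 of that paper gives it in a finer form, where the reductions are made inside a normal subgroup $M$ with $N/M$ nilpotent. We prove this finer form with no restriction on the length.

\begin{thmA}[Loukaki]
Let $G$ be an $M$-group of order $p^aq^b$, where $p$ and $q$ are odd primes. Let $M\le N$ be normal subgroups of $G$ with $N/M$ nilpotent, and let $\phi\in\Irr(M)$. Then $(G,M,\phi)$ has a linear limit $T'=(G',M',\phi')$ such that $(N\cap G')/\Ker(T')$ is nilpotent. In particular, Questions 1 and 2 have positive answers for every normal subgroup of $G$.
\end{thmA}

The case of arbitrary length is the subject of Loukaki's thesis \cite{lo}, and Lewis \cite{le} later gave an account of her theorem in about forty pages. Recently Huang and Hua \cite{hh} answered Question 1 positively for all $M$-groups of odd order and nilpotent length at most $3$. Their bound is on $G$ and not on $N$, so their result does not contain \cite[Theorem E]{lo2}.

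Our plan is Loukaki's. One argues by induction along a normal series. A bad limit is traded for another that keeps the obstruction at the prime $p$, but whose central character extends to a Sylow $q$-subgroup. A monomial character of $p$-power degree and a theorem of Dade \cite{da} then give a contradiction. Nearly all the difficulty is in the trade, and this is the part we simplify. We read off all the new $q$-characters from one linear character, chosen in advance by the following theorem.

\begin{thmB}
Let $L$ be a group of order $p^aq^b$, where $p\ne q$ are odd primes, and let $Q\in\Syl_q(L)$. Then $Q$ has a linear character $\mu$ such that every subgroup $Y\ge Q$ to which $\mu$ extends is contained in $O_p(L)Q$.
\end{thmB}

The obstruction is recorded by a $p$-subgroup with an irreducible character, which we call a frame. We carry the frame of a bad limit back to $G$, one reduction at a time. There we choose $\mu$, and then we reduce again, letting the frame dictate the $p$-characters and $\mu$ the $q$-characters. In this way we avoid the triangular sets of \cite{lo}. We also avoid the Glauberman correspondence, $\pi$-special characters, Parks's theorem on Clifford correspondents, and the theory of linear limits in \cite{dl}, all of which \cite{lo2} needs even for length $3$.

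Several ingredients are borrowed, and are reproved here. Lemma \ref{vector}, with the change of sign in its proof, is \cite[Theorem 5.1]{lo2}. Lemma \ref{swap} is the argument behind \cite[Problem 6.11]{is}. Lemma \ref{dade} is a special case of \cite[Theorem 3.2]{da}. Proposition \ref{final} is a variant of \cite[Theorem B]{lo2}, which builds on \cite[\S4]{da}. The idea of comparing two limits through the normalizer of a common $p$-subgroup is taken from \cite[\S6]{lo2}. Our contribution is Theorem B and its use with frames in Section 4. We have not been able to consult the text of \cite{le}, and cannot exclude some overlap with it.

Theorem B is proved in Section 2. Section 3 sets up the reductions, Section 4 follows frames through them, and Section 5 contains the proof of Theorem A.

From now on $p\neq q$ are odd primes and every group is a finite $\{p,q\}$-group, hence solvable. Modules have finite dimension. Our notation is mostly that of \cite{is}. We write $\Lin(X)$ for the set of linear characters of $X$, and $X(\theta)$ for the stabilizer of $\theta$ in $X$. If $Z$ is abelian and $\zeta\in\Lin(Z)$, then $\zeta_p$ is the restriction of $\zeta$ to the Sylow $p$-subgroup $Z_p$. A \emph{symplectic} module carries an invariant nondegenerate alternating form. It is \emph{anisotropic} if no submodule $W\ne0$ satisfies $W\le W^\perp$, and \emph{hyperbolic} if some submodule satisfies $W=W^\perp$.

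We use Clifford theory and coprime action freely, and also the fact that a $q$-group permuting a set of $p$-power size fixes a point. Two further standard results are needed.
\begin{itemize}
\item \emph{Hall's theorem} \cite[Theorem 5.4.9]{go}. A $p$-group of odd order whose characteristic abelian subgroups are cyclic is either cyclic or a central product of an extraspecial group and a cyclic group.
\item \emph{Mackey's criterion}. If $\gamma\in\Irr(H)$ induces irreducibly to $G$, and $g\in G$ is such that $\gamma$ and $\gamma^g$ agree on $H\cap H^g$, then $g\in H$.
\end{itemize}

\section{Proof of Theorem B}

\begin{lemma}\label{vector}
Let $X=R\rtimes Q$, where $R$ is a $p$-group and $Q$ is a $q$-group, and let $V\ne0$ be an $\FF_qX$-module. Then $Q$ fixes a vector $v\neq0$ with $C_R(v)=C_R(V)$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, for all $X$ at once. If $V$ is a direct sum of two nonzero submodules, add the vectors obtained for them.

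Suppose next that $V$ is the direct sum of a set $\Omega$ of at least two subspaces, permuted transitively by $X$. Taking $|\Omega|$ minimal, we may assume that this action is primitive. Let $R_0$ be the kernel of $R$ on $\Omega$. If $R_0<R$, then the center of $R/R_0$ is transitive, so $R/R_0$ is regular. In any case $R_0=R\cap X(W)$ for each $W\in\Omega$.

Apply induction to one $W$ and its stabilizer $X(W)$, and let $\mathcal O$ be the $X$-orbit of the resulting vector. For every $W\in\Omega$ the set $\mathcal O\cap W$ is an $X(W)$-orbit of $p$-power size, and its members $w$ satisfy $C_{R_0}(w)=C_{R_0}(W)$. Thus $Q(W)$ fixes one of them, and we can choose vectors $w_W\in\mathcal O\cap W$, for $W\in\Omega$, that are permuted by $Q$.

If $R=R_0$, put $v=\sum_W w_W$. Otherwise $|\Omega|$ is a power of $p$, so $Q$ stabilizes some $W_1\in\Omega$, and we put
$$
v=-w_{W_1}+\sum_{W\ne W_1}w_W .
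$$
As $q$ and $|X|$ are odd, $-w_{W_1}\notin\mathcal O$. Hence $C_R(v)$ stabilizes $W_1$ and lies in $R_0$. In both cases $Q$ fixes $v$, and $C_R(v)=\bigcap_W C_{R_0}(W)=C_R(V)$.

Finally, suppose that $V$ has no decomposition of either kind. We may assume that $C_R(V)=1$. If $A\le R$ is abelian and normal in $X$, then $V$ is homogeneous as an $A$-module. So $A$ is cyclic and acts semiregularly on $V\setminus\{0\}$. By Hall's theorem, $[R,R]\le Z(R)$. Let $v\ne0$ be any vector fixed by the $q$-group $Q$, and put $D=C_R(v)$. Then $D$ is $Q$-invariant and $D\cap Z(R)=1$, so $D$ is abelian. Therefore $DZ(R)$ is abelian and normal in $X$. It acts semiregularly, and so $D=1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We use induction on $|L|$, and may assume that $Q<L$. If $O_p(L)>1$, take the character $\mu$ obtained for $L/O_p(L)$. It works for $L$, because the $q$-part of an extension of $\mu$ to $Y$ is an extension that is trivial on $Y\cap O_p(L)$.

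So let $O_p(L)=1$ and $K=O_q(L)>1$. Choose a $p$-subgroup $R$ with $KR/K=O_p(L/K)$. Then $R>1$, and $R$ acts faithfully on $K$ because $C_L(K)\le K$. Hence $R$ acts faithfully on the $\FF_q[L/K]$-module
$$
V=[\Lin(K/\Phi(K)),R].
$$
Lemma \ref{vector}, applied to $RQ/K$, gives a $Q$-invariant $\lambda\in V$ with $R(\lambda)=1$. Like every member of $V$, the character $\lambda$ is trivial on $C_K(R)=K\cap N_L(R)$. Since $L=KN_L(R)$ by the Frattini argument, the formula
$$
\hat\lambda(xn)=\lambda(x)\qquad (x\in K,\ n\in N_{L(\lambda)}(R))
$$
defines an extension $\hat\lambda$ of $\lambda$ to $L(\lambda)$.

Let $S$ be a Sylow $p$-subgroup of $L/K$ containing $D=O_p(L(\lambda)/K)$. Since $Q$ normalizes $D$ and $L/K=(Q/K)S$, all conjugates of $D$ lie in $S$. Hence $D\le KR/K$, and $R(\lambda)=1$ forces $D=1$. By induction, some $\mu_1\in\Lin(Q/K)$ extends to no larger subgroup of $L(\lambda)/K$. Put $\mu=\hat\lambda_Q\,\mu_1$. If $\tilde\mu$ extends $\mu$ to $Y$, then $\tilde\mu_K=\lambda$, so $Y\le L(\lambda)$. Now $\tilde\mu\hat\lambda_Y^{-1}$ extends $\mu_1$ to $Y/K$, and therefore $Y=Q$.
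\end{proof}

\section{Linear limits}

\begin{lemma}\label{swap}
Let $A\unlhd G$ be abelian and let $\lambda\in\Lin(A)$. Suppose that $H\le G$, that $\gamma\in\Irr(H)$ induces irreducibly to $G$, and that $\gamma_{H\cap A}$ is a multiple of $\lambda_{H\cap A}$. Then $\gamma^G$ lies over $\lambda$, and its $\lambda$-Clifford correspondent is induced from the character
$$
\gamma\cdot\lambda\colon ha\mapsto\gamma(h)\lambda(a)\qquad(h\in H(\lambda),\ a\in A)
$$
of $H(\lambda)A$.
\end{lemma}

\begin{proof}
The same formula, applied to a representation affording $\gamma$, shows that $\gamma\cdot\lambda$ is a character. The irreducible character $\gamma^{HA}$ restricts to $A$ as $\gamma(1)(\lambda_{H\cap A})^A$. So the $|A:H\cap A|$ extensions of $\lambda_{H\cap A}$ to $A$ form one $H$-orbit, and $|HA:H(\lambda)A|=|HA:H|$. Thus $(\gamma\cdot\lambda)^{HA}$ has the same degree as $\gamma^{HA}$. Its restriction to $H$ is $(\gamma_{H(\lambda)})^H$, which contains $\gamma$. Hence $(\gamma\cdot\lambda)^{HA}=\gamma^{HA}$. So $(\gamma\cdot\lambda)^{G(\lambda)}$ induces $\gamma^G$, and it lies over $\lambda$.
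\end{proof}

We shall reduce in small steps, working up a normal series and factoring out kernels as we go.

\begin{defn}
A \emph{stage} $\Sigma$ of \emph{length} $k\ge1$ consists of a group $G$, a central subgroup $Z$, a faithful character $\zeta\in\Lin(Z)$, and normal subgroups
$$
Z\le N_1\le N_2\le\dots\le N_{k+1}
$$
of $G$, such that $N_1$ and all $N_{j+1}/N_j$ are nilpotent and all members of $\Irr(G|\zeta)$ are monomial. We always write $R$ for the Sylow $p$-subgroup of $N_1$. The stage is \emph{reduced} if $Z$ contains every abelian normal subgroup of $G$ that lies in $N_1$. It is \emph{final} if it is reduced and $k=1$.
\end{defn}

We allow the following \emph{moves} $\Sigma\to\Sigma^*$.

\smallskip
\emph{An $r$-move}, for $r\in\{p,q\}$. Take an abelian normal $r$-subgroup $A$ of $G$ with $Z_r<A\le N_1$, and an extension $\lambda\in\Lin(A)$ of $\zeta_r$. Put
$$
K=\Ker(\lambda),\qquad X^*=X(\lambda)K/K\quad\text{for } X\le G .
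$$
Then $\Sigma^*$ consists of $G^*$, its central subgroup $AZ/K$, the character $\zeta^*$ that extends $\zeta$ and $\lambda$, and the subgroups $N_j^*$.

To see that $\Sigma^*$ is a stage, regard a member of $\Irr(G^*|\zeta^*)$ as the $\lambda$-Clifford correspondent of some $\chi\in\Irr(G|\zeta)$. Write $\chi=\gamma^G$ with $\gamma\in\Lin(H)$. By Mackey's formula we may conjugate $(H,\gamma)$ so that $\gamma$ and $\lambda$ agree on $H\cap A$. Lemma \ref{swap} now shows that the correspondent is monomial.

\smallskip
\emph{A shift}. If $\Sigma$ is reduced, $k>1$ and $N_2$ is nilpotent, delete $N_1$ from the series and renumber.

\smallskip
A subgroup $A$ suitable for a $p$-move or a $q$-move exists exactly when $\Sigma$ is not reduced. Every move lowers $|G:Z|+k$, so every sequence of moves is finite.

\begin{lemma}\label{reduced}
In a reduced stage, commutation makes $R/Z_p$ an anisotropic symplectic $\FF_pG$-module. Moreover $\Irr(R|\zeta_p)$ has exactly one member, which is faithful and $G$-invariant.
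\end{lemma}

\begin{proof}
All characteristic abelian subgroups of $R$ lie in the cyclic group $Z_p$. By Hall's theorem, $R$ is $Z_p$ or a central product of $Z_p$ with an extraspecial group. This gives the symplectic structure and the assertion about characters. A submodule $W\le W^\perp$ is the image of an abelian normal subgroup of $G$, and so is zero.
\end{proof}

We also need the following case of Dade's theorem on such modules.

\begin{lemma}\label{dade}
Let $V$ be an anisotropic symplectic $\FF_pG$-module, and let $Q\in\Syl_q(G)$. If $V$ is hyperbolic as an $\FF_pQ$-module, then $V=0$.
\end{lemma}

\begin{proof}
Put $\pi=(1_Q)^G$. For $x\in Q$ the value $\pi(x)$ is a power of $p$, by induction on $|G|$. Indeed, a minimal normal subgroup $A$ of $G$ either lies in $Q$ or is a $p$-group. In the second case each $x$-invariant $A$-orbit of cosets of $Q$ contains $|C_A(x)|$ fixed cosets, so $\pi(x)=|C_A(x)|\,(1_{QA})^G(x)$. It follows that there are an odd integer $m$ and a polynomial $f\in\mathbb Z[t]$ with $f(\pi)\pi=m$ on all $p$-regular elements.

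Let $\varphi$ be the Brauer character of $V$, and $\omega$ that of a $Q$-submodule equal to its own perpendicular. Then $\varphi_Q=\omega+\bar\omega$. Inducing to $G$ and multiplying by $f(\pi)$ gives $m\varphi=\eta+\bar\eta$, where $\eta=f(\pi)\omega^G$ is an integral combination of Brauer characters of $\FF_pG$-modules. So every self-dual simple $\FF_pG$-module has even multiplicity in $V$.

Suppose that $V$ has a simple submodule $W$. By anisotropy all submodules of $V$ are nondegenerate. So $V$ is semisimple, $W$ is self-dual, and there is an embedding $\iota\colon W\to W^\perp$. Taking adjoints is an automorphism $a\mapsto a^\dagger$ of the finite field $F=\End_G(W)$, and
$$
\langle\iota x,\iota y\rangle=\langle x,cy\rangle\qquad(x,y\in W)
$$
for some $c=c^\dagger\in F$. If $\dagger$ were trivial, $W$ would be a self-dual absolutely simple $FG$-module. But a group of odd order has no nontrivial real irreducible Brauer character. So $G$ would act trivially on $W$, and $W$ would be a nondegenerate line, which is impossible. Thus $\dagger$ has order $2$. Norms of finite fields are surjective, so $a^\dagger a=-c$ for some $a\in F$. The form then vanishes on the nonzero submodule $\{ax+\iota x: x\in W\}$, a contradiction.
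\end{proof}

\section{Frames}

In this section $\Sigma$ is a stage of length $k$, with the notation of Section 3.

\begin{defn}\label{frame}
A \emph{frame} of $\Sigma$ is a pair $(P,\alpha)$, where $P$ is a $p$-subgroup with $R\le P\le N_k$ and $\alpha\in\Irr(P|\zeta_p)$, such that for each $j\le k$ the restriction of $\alpha$ to $P_j=P\cap N_j$ is a multiple of one irreducible character $\alpha_j$. We attach to it the groups
$$
I_j=N_G(P)(\alpha_j)\quad(j\le k),\qquad S_j=P\,(I_j\cap N_{j+1})\quad(j<k).
$$
Thus $I_1\ge\dots\ge I_k\ge P$ and $S_j\unlhd I_j$.
\begin{itemize}
\item[(a)] The frame is \emph{radical} if $O_p(S_j)=P$ for all $j<k$.
\item[(b)] A \emph{guide} for the frame is a pair $(Q,\mu)$, where $Q\in\Syl_q(I_k)$ and $\mu\in\Lin(Q)$ extends $\zeta_q$, with the following property for all $j<k$. Viewed as a character of $PQ/P$, the character $\mu$ extends to no larger subgroup of $S_jQ/P$.
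\item[(c)] The frame is \emph{split} if, for $Q\in\Syl_q(I_k)$, there is a $Q$-invariant pair $(U,\gamma)$ with $U\le P$ and $\gamma\in\Irr(U)$ such that
$$
\gamma^P=\alpha\qquad\text{and}\qquad [U,\,Q\cap N_{k+1}]\le\Ker(\gamma).
$$
By Sylow's theorem this does not depend on the choice of $Q$.
\end{itemize}
\end{defn}

The obstruction to nilpotency will be a frame that is not split. We shall see that radical frames can be carried backwards along any move, and that frames with a guide can be carried forwards along some move. Theorem B links the two notions.

\begin{lemma}\label{guide}
If $Z=1$, then every radical frame has a guide.
\end{lemma}

\begin{proof}
We first show that every $q$-element $x$ of $S_j$ lies in $I_k$. Since $x\in N_{j+1}$ and $N_{j+1}/N_j$ is nilpotent, we have $[P,x]\le P_{j+1}$ and $[P_{j+1},x]\le P_j$. So $x$ centralizes $P/P_j$. Join $P_j$ to $P$ by a chain of subgroups with successive indices $p$. Over an $x$-invariant irreducible character of one term, the next term has either a single irreducible character or $p$ extensions. In the second case $x$ fixes one extension, and hence all, since they differ by linear characters of a factor that $x$ centralizes. Starting from $\alpha_j$, we conclude that $x$ fixes $\alpha$.

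Put $L_k=I_k$ and $L_j=S_jL_{j+1}$ for $j<k$. By downward induction $L_j$ is a subgroup of $I_j$. By the first paragraph, $|L_j:L_{j+1}|=|S_j:S_j\cap L_{j+1}|$ is a power of $p$. So any $Q\in\Syl_q(I_k)$ is a Sylow subgroup of $L=L_1$. Choose $\mu\in\Lin(Q)$ by Theorem B. If $PQ\le Y\le S_jQ$ and $\mu$ extends to $Y$, then $Y=(Y\cap O_p(L))Q$, while
$$
Y\cap O_p(L)\le O_p(S_jQ)=O_p(S_j)=P .
$$
Thus $Y=PQ$, and $(Q,\mu)$ is a guide.
\end{proof}

We next compare the frames on the two sides of a move. For a shift this is immediate from Lemma \ref{reduced}: the frames of $\Sigma^*$ are those frames of $\Sigma$ for which $P$ contains the Sylow $p$-subgroup of $N_2$. The attached groups are the same, except that $I_1$ and $S_1$ are dropped. In particular a shift does not affect whether a frame is split.

Now consider an $r$-move given by $(A,\lambda)$. If $r=p$, we say that a frame $(P,\alpha)$ \emph{fits} the move when $\alpha$ lies over $\lambda$, and we let $\alpha^*\in\Irr(P^*)$ be its $\lambda$-Clifford correspondent. If $r=q$, we say that it \emph{fits} when $P$ fixes $\lambda$, and we let $\alpha^*$ be the copy of $\alpha$ on $P^*\cong P$.

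\begin{lemma}\label{transfer}
If $(P,\alpha)$ fits an $r$-move, then $(P^*,\alpha^*)$ is a frame of $\Sigma^*$, with attached groups $I_j^*$ and $S_j^*$. Every frame of $\Sigma^*$ arises in this way. If $r=p$, then there is a natural isomorphism $I_1/P\cong I_1^*/P^*$, which takes $I_j/P$ to $I_j^*/P^*$ and $S_j/P$ to $S_j^*/P^*$.
\end{lemma}

\begin{proof}
Note that $X^*\cap N_j^*=(X\cap N_j)^*$ for all $X\le G$, because $K\le N_1$.

Let $r=p$. Every $\alpha_j$ lies over $\lambda$. Let $\beta_j\in\Irr(P_j(\lambda))$ be its Clifford correspondent. An irreducible constituent of $\beta_k$ on $P_j(\lambda)$ lies over $\lambda$ and under $\alpha_j$, so it is $\beta_j$. Thus $(P^*,\alpha^*)$ is a frame. Since $I_1$ fixes $\alpha_1\in\Irr(R)$, it preserves the $R$-orbit of $\lambda$. Hence
\begin{equation}\label{cover}
X=R\,X(\lambda)\qquad\text{whenever } R\le X\le I_1 .
\end{equation}
In particular $P=RP(\lambda)$. So an element of $G(\lambda)$ normalizes $P$ if and only if it normalizes $P(\lambda)$, and it then fixes $\alpha_j$ if and only if it fixes $\beta_j$. This identifies the attached groups, and \eqref{cover} gives the isomorphism.

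Conversely, inflate a frame of $\Sigma^*$ to a pair $(P_0,\beta)$ in $G(\lambda)$, and put $P=RP_0$. Since $R(\lambda)\le P_0$, we have $P(\lambda)=P_0$. So $\alpha=\beta^P$ is irreducible. As $P=P_jP_0$, the restriction of $\alpha$ to $P_j$ is $(\beta_{P_j(\lambda)})^{P_j}$, which is homogeneous by the Clifford correspondence. Thus $(P,\alpha)$ is a frame, and it yields the given one.

Let $r=q$. The isomorphism $P\to P^*$ takes $P_j$ to $P^*\cap N_j^*$, and $N_{G^*}(P^*)=N_G(P)^*$ by the Frattini argument. This proves the first assertion. Conversely, given a frame of $\Sigma^*$, let $P$ be a Sylow $p$-subgroup of the preimage of its group. That preimage contains the normal $p$-subgroup $R$, since $R$ centralizes $A$. So $R\le P$, and $P$ carries the required frame.
\end{proof}

One more remark is needed for $q$-moves. Let $(P,\alpha)$ be a frame, let $A\le N_1$ be an abelian normal $q$-subgroup of $G$, and put $C=C_A(P)=N_A(P)$. Then
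\begin{equation}\label{fitting}
A=C\times[A,P],\qquad C\unlhd N_G(P),\qquad C\le I_k\cap N_1 .
\end{equation}
The $P$-invariant linear characters of $A$ are those that are trivial on $[A,P]$. So restriction is a bijection from them onto $\Lin(C)$, and it commutes with the action of $N_G(P)$.

\begin{proposition}\label{back}
Let $\Sigma\to\Sigma^*$ be any move. If $\Sigma^*$ has a radical frame that is not split, then so has $\Sigma$.
\end{proposition}

\begin{proof}
For a shift, keep the same frame. Since $P$ contains the Sylow $p$-subgroup of $N_2$, the factor $S_1/P$ is a $q$-group. So $O_p(S_1)=P$.

For an $r$-move, write the given frame as $(P^*,\alpha^*)$, by Lemma \ref{transfer}. We show that $(P,\alpha)$ is radical, and that if it were split, then $(P^*,\alpha^*)$ would be split.

Let $r=q$. The group $C$ in \eqref{fitting} is a normal $q$-subgroup of $S_j$. So $O_p(S_j)$ centralizes $C$, and therefore fixes $\lambda$. Its image in $G^*$ lies in $O_p(S_j^*)=P^*$, and hence $O_p(S_j)=P$. Now choose $Q\in\Syl_q(I_k)$ containing a Sylow $q$-subgroup of $I_k(\lambda)$. Then $Q^*\in\Syl_q(I_k^*)$, and the isomorphism $P\to P^*$ takes a splitting pair for $Q$ to one for $Q^*$.

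Let $r=p$. The frame $(P,\alpha)$ is radical because $S_j/P\cong S_j^*/P^*$. Suppose that $Q$, $U$ and $\gamma$ are as in Definition \ref{frame}(c). The number of distinct linear constituents of $\gamma_{U\cap A}$ is a power of $p$, so $Q$ fixes one of them, say $\nu$. Replacing $(U,\gamma)$ by its $\nu$-Clifford correspondent, we may assume that $\gamma_{U\cap A}$ is a multiple of $\nu$. Likewise $Q$ fixes an extension of $\nu$ to $A$. This extension lies under $\alpha$ by Lemma \ref{swap}, so it is $P$-conjugate to $\lambda$. After conjugating $Q$, $U$ and $\gamma$ by an element of $P$, we may assume that it is $\lambda$.

By Lemma \ref{swap}, the $Q$-invariant character $\gamma\cdot\lambda$ of $U(\lambda)A$ induces the $\lambda$-Clifford correspondent of $\alpha$. Its kernel contains $[U(\lambda),Q\cap N_{k+1}]$ and $K$, and $K\ge[A,Q]$. So $Q\cap N_{k+1}$ centralizes $U(\lambda)A$ modulo this kernel, and $(P^*,\alpha^*)$ is split.
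\end{proof}

\begin{proposition}\label{forward}
Suppose that some move can be made from $\Sigma$, and that $\Sigma$ has a frame that has a guide and is not split. Then there is a move $\Sigma\to\Sigma^*$ such that $\Sigma^*$ also has such a frame.
\end{proposition}

\begin{proof}
Let $(P,\alpha)$ be the frame and $(Q,\mu)$ its guide.

Suppose that a $p$-move is available, with subgroup $A$. The number of distinct linear constituents of $\alpha_A$ is a power of $p$, so we can make the move with a $Q$-invariant $\lambda$ under $\alpha$. The isomorphism of Lemma \ref{transfer} turns $(Q,\mu)$ into a guide for $(P^*,\alpha^*)$. A splitting pair for $(P^*,\alpha^*)$ and $Q^*$ would inflate to one for $(P,\alpha)$ and $Q$.

Suppose that a $q$-move is available, with subgroup $A$. The group $C$ in \eqref{fitting} is a normal $q$-subgroup of $I_k$, so $Z_q\le C\le Q$. We make the move with
$$
\lambda=\mu_C\times1_{[A,P]} ,
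$$
which extends $\zeta_q$ and is fixed by $PQ$. Then the frame fits, and $Q^*\in\Syl_q(I_k^*)$. Since $Q\cap K=C\cap K$ and $A=CK$, the character $\mu$ defines some $\mu^*\in\Lin(Q^*)$ extending $\zeta_q^*$. An extension of $\mu^*$ to a larger subgroup of $S_j^*Q^*/P^*$ would inflate to an extension of $\mu$ to a larger subgroup of $S_j(\lambda)Q/P$. So $(Q^*,\mu^*)$ is a guide. The groups $Q$ and $Q\cap N_{k+1}$ act on $P$ just as $Q^*$ and $Q^*\cap N_{k+1}^*$ act on $P^*$. So $(P^*,\alpha^*)$ is not split.

Suppose that a shift is available. It suffices to show that $P$ contains the Sylow $p$-subgroup $R_2$ of the nilpotent group $N_2$, for then we can keep both the frame and the guide. By Lemma \ref{reduced} we have $I_1=N_G(P)$. So $E=N_{R_2}(P)$ is a normal $p$-subgroup of $I_1$ contained in $S_1$. The subgroup $EPQ/P$ of $S_1Q/P$ has a normal Sylow $p$-subgroup, and therefore $\mu$ extends to it. By the definition of a guide, $E\le P$. Thus $P$ is its own normalizer in the $p$-group $PR_2$, and $R_2\le P$.
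\end{proof}

\section{Proof of Theorem A}

By Lemma \ref{reduced}, a final stage has exactly one frame $(R,\alpha)$, and for this frame $I_1=G$. It is radical, since that condition is empty when $k=1$.

\begin{proposition}\label{final}
Let $(R,\alpha)$ be the frame of a final stage.
\begin{itemize}
\item[(a)] If it has a guide, then it is split.
\item[(b)] If it is split, then $N_2$ has a normal Sylow $q$-subgroup.
\end{itemize}
\end{proposition}

\begin{proof}
For $Q\in\Syl_q(G)$ we write $Q_0=Q\cap N_2$. As $N_2/N_1$ is nilpotent, $RQ_0=N_1Q_0$ is normal in $G$.

(a) Let $(Q,\mu)$ be a guide. The linear character $\zeta_p\times\mu$ of $Z_pQ$ induces to $G$ a character of $p$-power degree. So some irreducible constituent $\chi$ of it has degree prime to $q$. Since $\chi$ lies over $\zeta$, we have $\chi=\xi^G$ for a linear character $\xi$ of a subgroup $H$. After conjugation $Q\le H$. Also $Z\le H$ and $\xi_Z=\zeta$.

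Put $B=H\cap R$ and $\nu=\xi_B$. Then $B\unlhd R$ because $Z_p\le B$, and $\alpha$ lies over $\nu$ because it is the only member of $\Irr(R|\zeta_p)$. Let $U=R(\nu)$, and let $\gamma\in\Irr(U)$ be the $\nu$-Clifford correspondent of $\alpha$. The pair $(U,\gamma)$ is $H$-invariant and $\Ker(\nu)\le\Ker(\gamma)$. So it is enough to show that $Q_0$ centralizes $\bar U=U/\Ker(\nu)$.

The group $\bar U$ has odd order and class at most $2$. Baer's addition $x+y=xy[y,x]^{1/2}$ makes it an abelian group on which $H$ acts by automorphisms. The image $\bar B$ of $B$ is centralized by both $U$ and $H$, since they fix $\nu$. In particular $x+b=xb$ for $b\in\bar B$, and the normal subgroup $H\cap RQ_0=BQ_0$ of $H$ acts on $\bar U$ as $Q_0$ does. Hence $D=[\bar U,Q_0]$, formed in the additive group, is $H$-invariant. By coprime action $D$ has no nonzero $Q_0$-fixed element, so $D\cap\bar B=0$.

Let $g\in U$ with $\bar g\in D$. If $h\in H\cap H^g$, then $b=h^{-1}ghg^{-1}$ lies in $H\cap R=B$, and
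$$
\bar b=\bar g^{\,h}-\bar g\in D\cap\bar B=0 .
$$
Thus $\xi(ghg^{-1})=\xi(h)$. By Mackey's criterion $g\in H$, and so $\bar g\in D\cap\bar B=0$. Therefore $D=0$, as required.

(b) Let $Q$, $U$ and $\gamma$ be as in Definition \ref{frame}(c), and put $V=R/Z_p$. Mackey's criterion gives $C_R(U)\le U$. So $Z_p\le U$, and $X=U/Z_p$ contains $X^\perp$. The subgroup $[U,Q_0]$ of $\Ker(\gamma)$ meets $Z_p$ trivially, and is therefore abelian. So the $Q$-submodule $W=[X,Q_0]$ satisfies $W\le W^\perp$. By coprime action,
$$
V=C_V(Q_0)\perp V_1\quad\text{and}\quad X=C_X(Q_0)\oplus W,\qquad\text{where } V_1=[V,Q_0].
$$
Hence $W^\perp\cap V_1\le X^\perp\cap V_1\le X\cap V_1=W$, and $V_1$ is hyperbolic for $Q$. But $V_1=[V,RQ_0]$ is a $G$-submodule of $V$, so it is anisotropic. Lemma \ref{dade} gives $V_1=0$. Thus $Q_0$ centralizes $R/Z_p$ and $Z_p$, and hence $R$. So $Q_0$ is characteristic in $RQ_0$ and normal in $G$.
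\end{proof}

\begin{theorem}\label{main}
Let $\Sigma_0$ be a stage with $Z=1$. If a reduced stage $\Sigma$ is reached from $\Sigma_0$ by a sequence of moves, then the term $N_2$ of $\Sigma$ is nilpotent. Consequently a move can be made from every stage reached from $\Sigma_0$ that is not final.
\end{theorem}

\begin{proof}
We use induction on the length of $\Sigma_0$. If $\Sigma$ has length greater than $1$, delete the last term of the series in every stage from $\Sigma_0$ to $\Sigma$. The moves remain valid, so $N_2$ is nilpotent by induction, and $\Sigma$ can be shifted. This already proves the second assertion.

Now let $\Sigma$ be final, and suppose that $N_2$ is not nilpotent. Stages and moves are defined symmetrically in $p$ and $q$, so we may assume that $N_2$ has no normal Sylow $q$-subgroup. By Proposition \ref{final}(b), the frame of $\Sigma$ is not split. Applying Proposition \ref{back} repeatedly, we obtain a radical frame of $\Sigma_0$ that is not split. It has a guide, by Lemma \ref{guide}. By the second assertion, we can now apply Proposition \ref{forward} repeatedly until we reach a final stage. The frame of that stage has a guide and is not split, contrary to Proposition \ref{final}(a).
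\end{proof}

\begin{proof}[Proof of Theorem A]
Since $M$ is solvable, there is a stage $\Sigma_0$ with group $G$, with $Z=1$, and with a series ending in $N_k=M\le N_{k+1}=N$. We make moves from $\Sigma_0$, carrying along an irreducible character of the next to last term of the series, beginning with $\phi$. In each $r$-move we choose $\lambda$ under the current character, and replace that character by its $\lambda$-Clifford correspondent. After inflation this is a direct linear reduction, and the current character always lies over the current $\zeta$.

By Theorem \ref{main} we can continue until we reach a final stage. Its group is a section $G'/K'$ of $G$, and its series is
$$
Z\le M'/K'\le(N\cap G')/K',
$$
where $T'=(G',M',\phi')$ is obtained from $(G,M,\phi)$ by direct linear reductions. By the same theorem, $(N\cap G')/K'$ is nilpotent.

Lemma \ref{reduced}, used for both primes, shows that $\phi'$ is $G'$-invariant with kernel $K'$. So $\Ker(T')=K'$. Suppose that $L\le M'$ is normal in $G'$ and that $\lambda\in\Lin(L)$ lies under $\phi'$. Then all irreducible constituents of $\phi'_L$ are linear, so $LK'/K'$ is abelian. Hence $LK'/K'\le Z$, and $\lambda$ is $G'$-invariant. Thus $T'$ is a linear limit with the required property.

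Taking $M=N$ answers Question 2. In that case $\phi'$ is inflated from a nilpotent group, so it is monomial, and it induces $\phi$. Therefore $N$ is an $M$-group.
\end{proof}

\end{document}
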